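# Solvability of the Interacting Barrow Holographic Dark Energy Model with Radiation and Baryons, and its Thermodynamic Implications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Barrow holographic dark energy (BHDE) coupled to dark matter through $Q=3H(b_1^2\rho_m+b_2^2\rho_D)$, in an FLRW universe of any curvature containing radiation and baryons. The apparent horizon is the IR cut-off, and the Barrow exponent satisfies $0<\Delta<1$. We determine all the cases in which the field equations can be solved in closed form. This is possible if and only if $b_2=0$, or $b_2^2-b_1^2=(1-2\Delta)/3$ and either $b_1$ or the baryon density vanishes. In every other case, neither quadratures nor the classical special functions can express the general solution. We also prove that the de Sitter point is a global attractor. For $b_2\neq0$, a solution whose dark matter density stays non-negative back to the big bang exists if and only if $\Delta>(1+3b_1^2)/2$. Finally, we give a necessary and sufficient condition for the generalized second law, and show that every such solution obeys it at all sub-Planckian densities.

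## I. Introduction

Supernova observations show that the cosmic expansion is accelerating [1], and the nature of the dark energy responsible remains unknown. Holographic models relate its density to the entropy of a horizon [2]. Replacing the area law by Barrow's entropy [3] leads to Barrow holographic dark energy [4]. A recent review is given in [5].

Mamon, Paliathanasis and Saha [6] coupled BHDE with the Hubble cut-off to dark matter, in a flat universe with no other component. They found a locally stable de Sitter point. They argued from a singularity analysis that the model is integrable, and gave a Laurent series for $\Delta=1/2$. They also derived a sufficient condition for the generalized second law (GSL), and concluded that the law may be violated.

Later studies enlarged the model. Huang et al. [7] added radiation and analysed the critical points locally, and Luciano [8] added curvature. Luciano and Giné [9] discussed the analytic resolution of the radiation-free equation, integrated the model with radiation numerically, and again found that the GSL may fail. To our knowledge, it has not been determined whether integrability survives the inclusion of radiation, or which solutions obey the GSL.

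In the present work we settle both questions, allowing for radiation, baryons and curvature together. Our main result is the classification of the solvable cases. Its proof uses a criterion that goes back to Singer, Casale and Lei [10–12], and an expansion in the spirit of the variational method of [13].

Cosmological equations often take Lotka–Volterra form [14]. Without baryons, ours is a planar system of this kind, and the Liouvillian cases of such systems were classified by Moulin Ollagnier [15]. We do not use that classification. Our theorem also covers baryons, for which this planar form is lost, and a much larger class of functions.

The paper is organized as follows. Section II presents the model. Section III treats the global dynamics and the exact solutions, Section IV the thermodynamics, and Section V contains our conclusions. We set $\hbar=k_B=c=1$ and absorb the factor $8\pi G/3$ into all densities. A dot denotes $d/dt$, and a prime denotes $d/dN$ with $N=\ln a$.

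## II. The model

Barrow's entropy is $S=(A/A_0)^{1+\Delta/2}$ with $A_0=4G$. It gives $\rho_D=CL^{\Delta-2}$, where $C>0$. Following [8], we take $L$ to be the apparent horizon radius $R_A=(H^2+k/a^2)^{-1/2}$, which is the Hubble radius when $k=0$. The Friedmann equation is then

$$
\rho\equiv H^2+\frac{k}{a^2}=\rho_m+\rho_b+\rho_r+\rho_D,\qquad \rho_D=C\rho^{s},\qquad s=1-\delta,\quad \delta=\frac{\Delta}{2}. \tag{1}
$$

Baryons and radiation are conserved, so $\rho_b=\rho_{b0}a^{-3}$ and $\rho_r=\rho_{r0}a^{-4}$. Dark matter obeys $\dot\rho_m+3H\rho_m=Q$ with the interaction of [6], that is,

$$
\rho_m'=-\alpha\rho_m+\beta\rho_D,\qquad \alpha=3(1-b_1^2),\quad \beta=3b_2^2. \tag{2}
$$

We assume $0<\Delta<1$ and $b_1^2<1$, the range in which [6] finds the de Sitter attractor. Thus $0<\alpha\le3$ and $\beta\ge0$.

Let $\sigma=\alpha+\beta$ and $x=\rho_D/\rho=C\rho^{-\delta}$. For $k=0$, $x$ is the density parameter $\Omega_D$. Equations (1) and (2) combine into

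$$
(1-sx)\rho'=-J,\qquad J=(\alpha-\sigma x)\rho+(4-\alpha)\rho_r+(3-\alpha)\rho_b. \tag{3}
$$

The total equation of state follows from

$$
\epsilon\equiv\frac32(1+\omega_{tot})=-\frac{\rho'}{2\rho}=\frac{J}{2\rho(1-sx)},\qquad x'=\Delta\,\epsilon\,x. \tag{4}
$$

The model of [6] is the case $k=\rho_{r0}=\rho_{b0}=0$.

The function $\rho(a)$ does not depend on $k$. A closed universe expands along it for as long as $a^2\rho>k$, and our statements about late times assume that the expansion continues. In the discussion of the dynamics, a solution is always taken to have $\rho_m\ge0$ at some epoch.

## III. Asymptotic behavior of the dynamics

The de Sitter point is

$$
x_*=\frac{\alpha}{\sigma},\qquad \rho_*=\Big(\frac{C}{x_*}\Big)^{1/\delta},\qquad \rho_{m*}=\frac{\beta}{\sigma}\rho_*. \tag{5}
$$

Put $u=\rho_m+\rho_b+\rho_r=\rho-C\rho^s$. For $u\ge0$ we have $x\le1$ and $du/d\rho=1-sx\ge\delta$. Hence $\rho_D=F(u)$, where $F$ is smooth, positive and increasing, has bounded derivative, and satisfies $F(u)\le \mathrm{const}\,(1+u^s)$. Equation (2) becomes

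$$
\rho_m'=-\alpha\rho_m+\beta F(\rho_m+\rho_b+\rho_r). \tag{6}
$$

Its right-hand side is Lipschitz on $\rho_m\ge0$ and non-negative at $\rho_m=0$. Solutions therefore exist for all later $N$ and keep $\rho_m\geq0$.

The function $g(u)=-\alpha u+\beta F(u)$ equals $-(\alpha-\sigma x)\rho$. It is positive below $\rho_{m*}$, negative above it, and tends to $-\infty$. Moreover,

$$
g(\rho_m)\le\rho_m'\le g(\rho_m)+\mathrm{const}\,(\rho_b+\rho_r). \tag{7}
$$

The last term tends to zero, so $\rho_m$ eventually stays in any neighborhood of $\rho_{m*}$. Thus **every solution tends to the de Sitter point**, and $\epsilon\to0$.

At a zero of $J$ we have $\rho'=0$ and $J'=-4(4-\alpha)\rho_r-3(3-\alpha)\rho_b$. If this is negative, $J$ can only change sign from positive to negative. If it vanishes, Eq. (3) is autonomous, and $J$ has no zero except on the de Sitter solution itself. Leaving that solution aside, two cases arise:

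- **Monotone solutions.** Here $\epsilon>0$ and $x<x_*$ throughout. They extend to $a\to0$, because Eq. (3) is regular and grows at most linearly for $x\le1$.
- **Overshooting solutions.** Here $\epsilon<0$ and $x>x_*$ at all late times.

By (7), the inequality $\rho_m\ge\rho_{m*}$ is preserved in time. It implies $x\le x_*$, so it excludes overshooting. It holds in two situations of physical interest.

First, it holds if at a single epoch

$$
(1-b_1^2)\rho_m\ge b_2^2\rho_D, \tag{8}
$$

since then $g(\rho_m)\le\rho_m'\le0$. Second, it holds if $\rho_m\ge0$ for all $a>0$. Indeed, if $\rho_m<\rho_{m*}$ at some epoch, then (7) gives a positive lower bound for $\rho_m'$ in the past, and $\rho_m$ crosses zero at finite $N$.

We next ask when $\rho_m\ge0$ is possible for all $a>0$. Let $\rho_{r0}>0$ and $\beta>0$. On such a solution $\rho\ge\rho_r$, and therefore

$$
(a^\alpha\rho_m)'=\beta a^\alpha\rho_D\ge\beta C\rho_{r0}^{\,s}\,a^{\alpha-4s}.
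$$

The right-hand side must be integrable at $N=-\infty$, which requires $\alpha>4s$.

Conversely, let $\alpha>4s$ and put $\bar\rho=\Gamma(1+a^{-4s})$. Then $\bar\rho'+\alpha\bar\rho\ge(\alpha-4s)\bar\rho$, while $F(\bar\rho+\rho_b+\rho_r)=O(\Gamma^{-\delta})\,\bar\rho$ uniformly in $a$. For large $\Gamma$, $\bar\rho$ is thus a supersolution of (6). The solutions with $\rho_m=0$ at $N=-n$ increase with $n$ and lie below $\bar\rho$. They converge to a non-negative solution defined for all $N$.

Consequently, **with radiation and $b_2\ne0$, a solution with $\rho_m\ge0$ for all $a>0$ exists if and only if**

$$
\Delta>\frac{1+3b_1^2}{2}. \tag{9}
$$

The ranges favored in [9] are $0.03\le b_1^2\le0.15$, $0.01\le b_2^2\le0.08$ and $\Delta<0.55$. For these couplings, (9) requires at least $\Delta>0.545$. Almost all of that region therefore has a negative dark matter density at early times. Positivity in a different interacting model is studied in [16].

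### A. Exact and analytic solutions

In the model of [6], Eq. (4) is separable. With $y=x/x_*\in(0,1)$, partial fractions and termwise integration of $dt=dN/H$ give

$$
H=\sqrt{\rho_*}\,y^{-1/\Delta},\qquad a^{\alpha\delta}\propto\frac{y}{(1-y)^{1-sx_*}},\qquad Ht=\frac2\alpha\Big[1+(1-sx_*)\sum_{n\ge1}\frac{y^n}{1+n\Delta}\Big]. \tag{10}
$$

It follows that $t^\Delta$ is an analytic function of $y$ with a simple zero at $y=0$. Hence $Ht$ is a convergent power series in $t^\Delta$ for every $\Delta$. For $\Delta=1/2$, the first two terms of $H^{1/2}$ agree with those in [6].

From now on in this section we take $\rho_{r0}>0$, and rescale $a$ so that $C\rho_{r0}^{-\delta}=1$. Define

$$
\gamma=2\Delta,\quad \lambda=4-\alpha,\quad \theta=\frac\gamma\lambda,\quad B=\frac\beta\lambda,\quad \kappa=\frac{\rho_{b0}}{\rho_{r0}}.
$$

Note that $1\le\lambda<4$ and $\delta<\theta<2$. In the variables $m=\rho_m/\rho_r$ and $\xi=\rho_D/\rho_r$, the field equations read

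$$
m'=\lambda(m+B\xi),\qquad \xi=a^\gamma(W+\kappa a+\xi)^s,\qquad W=1+m. \tag{11}
$$

Two families can be integrated. If $b_2=0$, then $a^\alpha\rho_m$ is a first integral. Without interaction this is the familiar Dvali–Turner equation [17].

For the second family, suppose that $\kappa=0$ or $\lambda=1$. Then $m+\kappa a$ obeys the same differential equation as $m$, and $v=\rho/\rho_r$ satisfies

$$
(1-sa^\gamma v^{-\delta})\,v'=\lambda(v-1)+\lambda(B+\theta-1)\xi .
$$

The last term vanishes when $B+\theta=1$, which is equivalent to $b_2^2-b_1^2=(1-2\Delta)/3$. The equation is then linear for $a^{-\gamma}$ as a function of $v$, and its first integral is

$$
\Phi=(v-1)^\theta\Big[a^{-\gamma}-s\,{}_2F_1(\delta,\theta;\theta+1;1-v)\Big]. \tag{12}
$$

To show that there are no other cases, we need a precise meaning of "closed form". We say that an analytic function of two variables is of *finite type* if it and all its partial derivatives generate a field of finite transcendence degree over $\mathbb C$.

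This property is preserved by arithmetic operations, differentiation and integration of closed one-forms. It is preserved by substitution into any function of one variable that obeys an algebraic differential equation. It is also preserved by inversion of a map, since the derivatives of the inverse are rational in those of the map.

The class therefore contains all Liouvillian functions. It also contains all finite combinations of these with Bessel, hypergeometric, Heun, elliptic and Painlevé functions of fixed parameters. Any general solution built in this way, whether explicit, implicit or parametric, yields a first integral of finite type.

**Theorem.** *Let $0<\Delta<1$, $b_1^2<1$, $\rho_{r0}>0$ and $\rho_{b0}\ge0$. Equation (3) has a non-constant local first integral $\Phi(a,\rho)$ of finite type if and only if*

$$
b_2=0,\qquad\text{or}\qquad b_2^2-b_1^2=\frac{1-2\Delta}{3}\ \ \text{and}\ \ b_1\rho_{b0}=0. \tag{13}
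$$

Sufficiency was shown above. We prove necessity in four steps, assuming $B>0$.

**Step 1: reduction to a linear equation.** We use $(m,N)$ as coordinates and write

$$
f=\frac{dN}{dm}=\frac1{\lambda(m+B\xi)},\qquad D=\partial_m+f\partial_N .
$$

The field $K=\mathbb C(a,\rho,\rho^s)=\mathbb C(a,m,\xi)$ contains $f$ and is closed under both partial derivatives. We claim that a first integral of finite type gives some $R\in K$ with

$$
DR+2f_NR+f_{NNN}=0. \tag{14}
$$

For polynomial vector fields this criterion is known [11, 12]. Since $K$ contains $\rho^s$, we include a proof, in the spirit of [12].

The identity $[\partial_N,D]=f_N\partial_N$ shows that it suffices to find either of the following:

- (i) $c\in K$ with $Dc+f_Nc+f_{NN}=0$. Then $R=c_N-c^2/2$ solves (14).
- (ii) A non-zero $h\in K$ with $Dh+jf_Nh=0$ for some $j\ge1$. Then $c=h_N/(jh)$ solves (i).

If $K$ contains a non-constant first integral, its $N$-derivative solves (ii). We may thus assume that it contains none.

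Let $D\Phi=0$, with $\Phi$ non-constant and of finite type. Then $\Phi_N\neq0$, and the functions $\partial_N^n\Phi$, $n\geq0$, are algebraically dependent over $K$. Represent them by indeterminates $Y_n$ of weight $n$. Define derivations $\ell_j$, $j\geq 1$, by $\ell_jY_n=\frac{n!}{(n-j-1)!}Y_{n-j}$ for $n>j$, and $\ell_jY_n=0$ otherwise.

Differentiating $D\Phi=0$ repeatedly shows that the ideal of relations is stable under

$$
\mathcal D=D-f_N\mathcal W-\sum_{j\ge1}\frac{\partial_N^{j+1}f}{(j+1)!}\,\ell_j .
$$

Here $D$ acts on coefficients, and $\mathcal W$ multiplies each monomial by its weight.

Choose a non-zero relation $P=P_w+P_{w-1}+\cdots$, graded by weight. Take $w$ minimal, then take the number of monomials in $P_w$ minimal, and normalize one of their coefficients to $1$. The relation $(\mathcal D+wf_N)P$ has weight-$w$ part $DP_w$, which has fewer monomials. This relation therefore vanishes identically, and $P_w$ has constant coefficients. We read off its next two weights.

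At weight $w-1$ we get $(D+f_N)P_{w-1}=\frac12f_{NN}\ell_1P_w$. If $\ell_1P_w\ne0$, a constant multiple of a coefficient of $P_{w-1}$ solves (i). If $\ell_1P_w=0$ and $P_{w-1}\ne0$, a coefficient solves (ii). So we may assume that both vanish.

At weight $w-2$ we then get $(D+2f_N)P_{w-2}=\frac16f_{NNN}\ell_2P_w$. This gives (14) unless $\ell_2P_w=0$.

In the remaining case, $[\ell_1,\ell_j]=(1-j)\ell_{j+1}$ shows that every $\ell_j$ annihilates $P_w$. If $Y_n$ with $n\ge2$ were the highest variable in $P_w$, we would have $\ell_{n-1}P_w=n!\,Y_1\,\partial P_w/\partial Y_n\ne0$. Hence $P_w\in Y_1^w\,\mathbb C[Y_0]$. Such a polynomial is not a relation, so $P\neq P_w$. The next non-zero part $P_{w-j}$ satisfies $(D+jf_N)P_{w-j}=0$, which gives (ii). This proves the claim.

**Step 2: expansion at the big bang.** For small $a$ and $m>0$, Eq. (11) gives a convergent series for $\xi$ in the powers $a^{i\gamma+j}$, with $i\ge1$ and $j\ge0$. The $(i,j)$ coefficient lies in $W^{-i\delta}\mathbb C(m)$. The terms with $j=0$ are

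$$
a^\gamma W^s+s\,a^{2\gamma}W^{2s-1}+\tfrac12s(3s-1)\,a^{3\gamma}W^{3s-2}+\cdots .
$$

Let $d$ be the denominator of $\delta$, with $d=\infty$ if $\delta$ is irrational. Since $0<\delta<1/2$, we have $d\ge3$ and $d\gamma\ge4$.

Every element of $K$ has a formal expansion in terms $a^\mu W^{-i\delta}h(m)$, with $h$ rational and with finitely many orders $\mu$ below any bound. To see this, expand its numerator and denominator and divide. For irrational $\delta$, the order fixes $i$, so the leading coefficient of the denominator has an inverse of the same form. For rational $\delta$, the coefficients lie in the field $\bigoplus_{i=0}^{d-1}W^{-i\delta}\mathbb C(m)$.

We call $i$ modulo $d$ the *class* of a term. Terms of different order or class are linearly independent, and differentiation preserves both labels.

With $z=a\,m^{-1/\lambda}$, write

$$
\lambda f=\frac1m+\sum_{i\ge1,\,j\ge0}z^{i\gamma+j}f_{ij}(m),\qquad f_i\equiv f_{i0}.
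$$

The coefficients that we need are

$$
\begin{aligned}
f_1&=-B\,m^{\theta-2}W^s,\\
f_2&=B\,m^{2\theta-3}W^{2s-1}(BW-sm),\\
f_3&=-B\,m^{3\theta-4}W^{3s-2}\big[B^2W^2-2sBmW+\tfrac12s(3s-1)m^2\big],\\
f_{11}&=-s\kappa B\,m^{\theta+1/\lambda-2}W^{s-1}.
\end{aligned} \tag{15}
$$

Now expand $R+\gamma^2/2=\sum z^\mu Z_{\mu,i}(m)$, where $Z_{\mu,i}\in m^{\mu/\lambda}W^{-i\delta}\mathbb C(m)$. Since $z$ is annihilated by $\partial_m+(\lambda m)^{-1}\partial_N$, Eq. (14) becomes

$$
\lambda\,\partial_mZ_{\mu,i}+\sum_{l\ge1,\,j\ge0}(\mu+l\gamma+j)\,f_{lj}\,Z_{\mu-l\gamma-j,\;i-l}+\mu(\mu^2-\gamma^2)\sum_{\substack{l\gamma+j=\mu\\ l\equiv i}}f_{lj}=0. \tag{16}
$$

If both sums vanish, $Z_{\mu,i}$ is constant. A non-zero constant is possible only in class $0$ and for $\mu\in\lambda\mathbb Z$.

Let $\mu_0$ be the smaller of $0$ and the lowest order that occurs. In either case $\mu_0\in\lambda\mathbb Z$. Induction on the order in (16) shows that each non-zero term has a class representative $i\ge0$ such that

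$$
\mu\ge\mu_0+i\gamma . \tag{17}
$$

For a non-constant $Z_{\mu,i}$, the representative can be taken $\ge1$. In particular, class-$0$ coefficients of order below $\mu_0+4$ are constant.

**Step 3: the compatibility conditions.** Call an element of $m^pW^q\mathbb C(m)$ *exact* if it is the $m$-derivative of an element of the same space. We write $\simeq$ for equality up to exact terms, and use the following fact:

$$
m^pW^q\ \text{ is not exact if }\ p,q\notin\{0,1,2,\dots\}\ \text{ and }\ p+q>-2. \tag{18}
$$

Indeed, a primitive $m^{p+1}W^{q+1}h$ would satisfy $[(p+1)W+(q+1)m]h+mW\partial_mh=1$. The rational function $h$ can have poles only at $0$ or $-1$. A pole of order $j$ there requires $p+1=j$ or $q+1=j$, respectively. So $h$ is a polynomial, of degree $n$ say. The left-hand side then has degree $n+1$, because $p+q+2+n\ne0$. This is a contradiction.

Put $A_i=Z_{\mu_0+i\gamma,\,i}$. By (17), for $0\le i<d$ the equation for $A_i$ involves only $A_0,\dots,A_{i-1}$ and $f_1,\dots,f_i$. Its last term is absent unless $\mu_0=0$.

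The coefficient $A_0$ is constant, and the next equation is

$$
\lambda\,\partial_mA_1=-(\mu_0+2\gamma)A_0f_1 .
$$

Since $\theta<2$ and $\theta+s>1$, (18) shows that $f_1$ is not exact. Hence $(\mu_0+2\gamma)A_0=0$. Then $A_1$ is a constant of class $1$, so it vanishes. Only two possibilities remain:

- (a) $\mu_0=0$ and $A_0=0$;
- (b) $\mu_0=-2\gamma$ and $A_0\ne0$.

The equation for $A_2$ is $\lambda\partial_mA_2=-c_2f_2$, with $c_2=6\gamma^3$ in case (a) and $c_2=2\gamma A_0$ in case (b). Thus $f_2$ must be exact. Subtracting a multiple of $\partial_m(m^{2\theta-2}W^{2s})$ gives

$$
f_2\simeq B(B+\theta-1)\,m^{2\theta-3}W^{2s}.
$$

Here $1<2s<2$ and $2\theta-3<1$. By (18),

$$
B+\theta=1\qquad\text{or}\qquad\theta=\tfrac32 . \tag{19}
$$

**Step 4: the remaining cases.** Suppose first that $\theta=3/2$. Then $\delta=3\lambda/8\ge3/8$, so $d>3$ and $3s$ is not an integer. We have $A_2=-c_2U/\lambda$, where

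$$
U=B\Big[\frac{B-s}{2s+1}W^{2s+1}+\frac12W^{2s}\Big]
$$

is the unique primitive of $f_2$ in class $2$. The equation for $A_3$ becomes

$$
\lambda\,\partial_mA_3=-c_3\big(f_3-\tfrac32f_1U\big),
$$

with $c_3=24\gamma^3$ in case (a) and $c_3=4\gamma A_0$ in case (b).

Let $E=m^{1/2}W^{3s}$. Integration by parts, together with $W=1+m$, gives

$$
m^{3/2}W^{3s-1}\simeq-\frac{E}{2s},\qquad m^{5/2}W^{3s-2}\simeq\frac{5E}{4s(3s-1)},
$$

$$
m^{-1/2}W^{3s+1}\simeq-2(3s+1)E,\qquad m^{-1/2}W^{3s}\simeq-3(2s+1)E .
$$

Therefore

$$
\begin{aligned}
f_3-\tfrac32f_1U&\simeq-B\Big[B^2+B+\frac58+\frac{3B(B-s)(3s+1)}{2s+1}+\frac94B(2s+1)\Big]E\\
&=-\frac{B(2B+1)\,\big[4(11s+4)B+5(2s+1)\big]}{8(2s+1)}\,E .
\end{aligned} \tag{20}
$$

The coefficient is non-zero for $B>0$, and $E$ is not exact by (18). This excludes $\theta=3/2$.

We are left with $B+\theta=1$, so that $\theta<1$. Suppose that $\kappa>0$ and $\lambda>1$, and consider (16) at order $\mu_0+\gamma+1$ in class $1$. By (17) and $d\gamma\ge4$, the only products that can occur are $f_{11}A_0$ and $f_1Z_{\mu_0+1,0}$.

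The second product vanishes, because $Z_{\mu_0+1,0}$ is constant and $\mu_0+1\notin\lambda\mathbb Z$. In case (b) the last term of (16) also vanishes: it would need $j=1-2\gamma$, hence $j=0$ and $\mu=\gamma$. We obtain

$$
\lambda\,\partial_mZ_{\mu_0+\gamma+1,\,1}=-c_{11}f_{11},
$$

with $c_{11}=(\gamma+1)(2\gamma+1)$ in case (a) and $c_{11}=2A_0$ in case (b).

The exponents of $f_{11}$ in (15) satisfy $p<0$, $q=-\delta$ and $p+q>-2$. So $f_{11}$ is not exact, a contradiction. Hence $\kappa=0$ or $\lambda=1$, which is the second alternative in (13). The theorem is proved. ∎

The family (12) has $\alpha=4s-\beta<4s$, so it violates (9). Thus, **with radiation and $b_2\ne0$, no model has both a closed-form general solution and a history with non-negative dark matter density for all $a>0$.**

A convergent series is still available near the big bang. Suppose that $\lambda\ne i\gamma+j$ for all integers $i\ge1$ and $j\ge0$. Put $\eta=a^\gamma$ and $\zeta=Ma^\lambda$, with $M$ an integration constant, and seek

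$$
m=\zeta+\sum_{i\ge1,\ j,l\ge0}m_{ijl}\,\eta^ia^j\zeta^l . \tag{21}
$$

The function $\xi(m,a,\eta)$ is analytic at the origin and divisible by $\eta$. Equation (11) therefore gives the recursion $[i\gamma+j+(l-1)\lambda]\,m_{ijl}=\beta[\xi]_{ijl}$, where $[\xi]_{ijl}$ is the corresponding coefficient of $\xi$. It starts with $m_{100}=\beta/(\gamma-\lambda)$.

The divisors are bounded below in modulus by some $\nu>0$. So (21) is majorized by the solution of $\hat m=\zeta+(\beta/\nu)\,\hat\xi(\hat m,a,\eta)$, where $\hat\xi$ has the absolute values of the Taylor coefficients of $\xi$. That solution is analytic by the implicit function theorem, and hence (21) converges for small $a$.

## IV. Thermodynamic implications of interacting BHDE

We adopt the assumptions of [6, 9, 18]. The apparent horizon $R_A=\rho^{-1/2}$ carries Barrow entropy $S_A$ and has temperature $T=1/(2\pi R_A)$. The fluids inside it share this temperature.

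Since $\dot R_A=\epsilon HR_A$, the first law for the enclosed fluids and the horizon entropy give

$$
T\dot S_f=\frac{HR_A}{G}\,\epsilon(\epsilon-1),\qquad \dot S_A=(2+\Delta)\,\epsilon HS_A .
$$

Adding the two entropy rates, we find

$$
\dot S_{tot}=\frac{2\pi H}{G\rho}\,\epsilon\,(\epsilon-1+\Lambda),\qquad \Lambda=\Big(\frac{\rho_P}{\rho}\Big)^{\delta},\qquad \rho_P=\frac\pi G(1+\delta)^{1/\delta}. \tag{22}
$$

For $k=0$ this is the expression of [6, 18]. The value $\rho=\rho_P$ corresponds to a horizon of Planck size. We assume $\rho_*<\rho_P$, so that the final horizon is larger than this.

The sufficient condition in [6] amounts to $\epsilon\ge1$, so it covers only the decelerating era. The two cases of Section III decide the sign of (22) in the accelerating era as well:

- On a monotone solution $\epsilon>0$. Hence $\dot S_{tot}>0$ whenever $\rho\le\rho_P$.
- On an overshooting solution $\epsilon\to0^-$, while $\Lambda\to\Lambda_*=(\rho_P/\rho_*)^\delta>1$. Hence $\dot S_{tot}<0$ at all late times.

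Therefore **the GSL holds at all sub-Planckian densities if and only if $x$ never exceeds $x_*$.** In particular, it holds on every solution that satisfies (8) at one epoch, and on every solution with $\rho_m\ge0$ for all $a>0$. The violation left open in [6, 9] cannot occur on these solutions below the Planck scale.

The formal continuation to $\rho>\rho_P$ can also be settled. On a monotone solution, Eqs. (3) and (4) give

$$
\epsilon-1+\Lambda\ \ge\ \psi(x)\equiv\frac{\alpha-\sigma x}{2(1-sx)}-1+\Lambda_*\frac{x}{x_*},
$$

with equality in the absence of radiation and baryons. Since $\sigma>s\alpha$, the function $\psi$ is concave on $[0,x_*]$. Its endpoint values are

$$
\psi(0)=\frac{1-3b_1^2}{2},\qquad \psi(x_*)=\Lambda_*-1>0 .
$$

If $b_1^2\le1/3$, the GSL therefore holds for all $a>0$ on every monotone solution, for any amounts of radiation and baryons. If $b_1^2>1/3$, the solution (10) violates it on a single initial interval, which lies entirely at $\rho>\rho_P$. For the big bang solution of [6], the condition $b_1^2\le1/3$ is thus necessary and sufficient for the GSL to hold at all times.

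## V. Conclusions

We have classified the closed-form solutions of interacting BHDE in the presence of radiation, for any baryon density and spatial curvature. The integrability of the two-fluid model is exceptional. Once radiation is present, it survives only in the two families (13), the second of which is solved by a hypergeometric function. For all other parameters, no first integral of finite type exists.

We have also shown that the de Sitter point attracts every solution. When $b_2\ne0$, the dark matter density can stay non-negative through the whole radiation era only above the sharp threshold (9). The GSL holds at sub-Planckian densities exactly on the solutions that do not overshoot the de Sitter value of the dark energy fraction.

The classification does not cover the endpoint $\Delta=1$, negative couplings, or a universe with baryons but no radiation. All our results concern the homogeneous background, and those of Section IV rest on the usual assumption of thermal equilibrium with the horizon.
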